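# A single-orbit saddle-straddle test for Wada basins in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three or more basins of attraction have the Wada property when they all have the same boundary. The saddle-straddle method infers this property from the agreement of the chaotic saddles computed for different mergings of the basins. It is limited to connected basins in two dimensions, and the inference has not been proved. We show that it is false on the cylinder. We replace it with a necessary and sufficient criterion that holds in any dimension, for all maps with shadowing and for $C^1$-generic diffeomorphisms. The criterion involves only the *terminal* saddles of the boundary, and for area-contracting maps we prove a sharp topological bound on their number. For such maps of $\mathbb R^d$, one noisy straddle orbit, started at any straddling segment, then decides the Wada property with an error probability that decays exponentially with its length. Finally, we prove that the forced damped pendulum has Wada basins on an open set of parameters.

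## I. Introduction

The lakes of Wada, three regions of the plane with one boundary, were described by Yoneyama in 1917 [1]. They entered dynamics when Kennedy and Yorke found them numerically among the basins of the forced damped pendulum [2]. Nusse and Yorke then gave rigorous sufficient conditions in two dimensions, based on accessible periodic orbits and basin cells [3]. Hubbard argued from computer observations that the infinitely many basins of the pendulum in the unrolled phase plane are also lakes of Wada [4]. Computer-assisted proofs have established symbolic dynamics [5] and homoclinic tangencies [6] for this equation, but we know of no proof of its Wada property.

Several numerical tests have been proposed since. The *grid method* looks for missing colors near the boundary on finer and finer scales [7]. The *merging method* compares the boundaries left when all basins but one are merged [8]. The *saddle-straddle method* of Wagemakers, Daza and Sanjuán [9] is our starting point. It runs the straddle algorithm of Ref. [10] once for each merging, and reports the Wada property if the resulting point sets are close in the Hausdorff distance. These tests are reviewed in Ref. [11]. More recently, adjacency graphs have been proposed as a further indicator [12], and the usual diagnostics have been shown to fail for an infinite ladder of attractors [13].

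The saddle-straddle method needs no picture of the basins. However, it leaves open which saddles matter, how many of them there can be, and why one orbit per merging should find them all. Here we answer these questions.

- Theorem 1 characterizes the Wada property by the terminal saddles of the boundary, in any dimension.
- Theorem 2 bounds their number by the number of attractors and the first Betti number of the phase space. It shows when a single saddle decides the question.
- Theorem 3 turns this into a test with one orbit and an exponential error bound.
- Theorem 4 proves the Wada property for the forced damped pendulum, both on the cylinder and in Hubbard's form.

Section IV shows that the bound of Theorem 2 is attained, by an example that contradicts the criterion of Ref. [9].

We borrow several ideas. Chains are due to Conley [14], and their use to describe where noisy orbits settle is due to Ruelle [15]. Terminal saddles are a chain version of edge states, the attractors relative to a basin boundary [16]. Random displacements have been used before to follow chaotic saddles [17], and recording colors near the boundary comes from the grid method. All results below are proved analytically, and no computations are reported.

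## II. Terminal saddles and Wada basins

Let $X$ be a complete connected Riemannian manifold of any dimension, and let $f:X\to X$ be continuous. A *trapping region* is a nonempty open set $T$ with compact closure and $f(\overline T)\subset T$. We assume that every orbit enters a trapping region $T_0$. We write $K=\overline{T_0}$ and fix $\rho>0$ such that the $\rho$-neighborhood of $f(K)$ lies in $T_0$. The global attractor is $\mathcal A=\bigcap_n f^n(K)$.

The attractors are enclosed in disjoint trapping regions $T_1,\dots,T_N\subset T_0$, with $N\ge3$. The basin $B_j$ is the open set of points whose orbits enter $T_j$. We assume that no attractor has been overlooked, in the sense that $\bigcup_jB_j$ is dense.

The *colors* of a point form the nonempty set $C(x)=\{j:x\in\overline{B_j}\}$. The boundary and the merged boundaries are the closed sets

$$\Gamma=\{x:|C(x)|\ge2\},\qquad \Gamma_i=\overline{B_i}\cap\overline{\textstyle\bigcup_{j\ne i}B_j}=\{x\in\Gamma:i\in C(x)\}.$$

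As in Refs. [8, 9], the basins are *Wada* if $\Gamma_1=\dots=\Gamma_N$, that is, if every point of $\Gamma$ has all $N$ colors. The complement of $\Gamma$ is the disjoint union of the open sets $D_j=\{x:C(x)=\{j\}\}\supset B_j$. Hence every path between two different basins meets $\Gamma$.

An *$\varepsilon$-chain* is a sequence $x_0,\dots,x_n$ with $n\ge1$ and $d(f(x_k),x_{k+1})<\varepsilon$. We write $x\rightsquigarrow y$ if $\varepsilon$-chains lead from $x$ to $y$ for every $\varepsilon>0$. This relation is closed and transitive, and $x\rightsquigarrow f(x)$. Put $\mathcal R(x)=\{y:x\rightsquigarrow y\}$.

For $x\in K$ and $\eta<\rho$, let $U(x,\eta)$ be the set of endpoints of $\eta$-chains from $x$. It is a trapping region inside $T_0$. By moving the last point of a chain, we see that it contains the $\eta/2$-neighborhood of $\mathcal R(x)$, and that its own $\eta$-neighborhood lies in $U(x,2\eta)$. Therefore $\overline{U(x,\eta)}$ decreases to $\mathcal R(x)$ as $\eta\to0$.

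Our first hypothesis says that an attractor reachable by arbitrarily weak noise is also reachable by an arbitrarily small change of the initial condition.

**(H1)** *If $x\rightsquigarrow z$ for some $z\in T_j$, then $j\in C(x)$.*

It holds in two large classes of systems.

- *Maps with shadowing.* An orbit that closely follows a fine chain from $x$ to $z$ starts near $x$ and enters $T_j$. This class contains all Axiom A diffeomorphisms with strong transversality [18].
- *$C^1$-generic diffeomorphisms of a closed manifold.* Bonatti and Crovisier [19] proved that, for a residual set of diffeomorphisms, $x\rightsquigarrow z$ implies that some forward orbit goes from any given neighborhood of $x$ to any given neighborhood of $z$. Take the latter to be $T_j$.

In both cases (H1) is inherited when $X$ is the basin of a trapping region of such a map, because fine chains from a given point stay in a compact set. This includes dissipative diffeomorphisms of $\mathbb R^d$ obtained from diffeomorphisms of the sphere.

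**Lemma 1.** *Assume (H1).*

*(i) If $x\rightsquigarrow y$, then $C(y)\subset C(x)$. Moreover, $C(f(x))=C(x)$.*

*(ii) If $x,y\in\Gamma\cap K$ and $x\rightsquigarrow y$, then for every $\varepsilon$ some $\varepsilon$-chain from $x$ to $y$ lies in $\Gamma$.*

*Proof.* (i) Let $j\in C(y)$. Move the last point of a fine chain from $x$ to $y$ into $B_j$, and continue along its orbit until it reaches the compact set $f(\overline{T_j})\subset T_j$. A limit point $z$ of these endpoints satisfies $x\rightsquigarrow z$, so $j\in C(x)$. In particular $C(f(x))\subset C(x)$. The opposite inclusion follows from continuity.

(ii) Take chains from $x$ to $y$ whose jumps tend to zero. Any accumulation point $z$ of their points satisfies $z=y$ or $z\rightsquigarrow y$, so $z\in\Gamma$ by (i). The chains thus approach $\Gamma\cap K$ uniformly. Replace their points by nearest points of $\Gamma\cap K$ and use uniform continuity. ∎

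Let $Y$ be one of $\Gamma,\Gamma_1,\dots,\Gamma_N$. A *terminal saddle of $Y$* is a nonempty set $\Lambda\subset Y$ such that

$$\mathcal R(x)\cap Y=\Lambda\quad\text{for every }x\in\Lambda .$$

Weak noise can move a point anywhere in $\Lambda$, but to no other part of $Y$. No hyperbolicity is implied. Terminal saddles of $Y$ are compact, pairwise disjoint and contained in $K$.

Every $x\in Y$ leads to a terminal saddle. Indeed, consider the nonempty compact sets $\mathcal R(y)\cap Y$ with $y\in\mathcal R(x)\cap Y\cap K$. By compactness and Zorn's lemma, one of them is minimal under inclusion, and by transitivity it is terminal.

Under (H1) all points of $\Lambda$ have the same colors. We say that $\Lambda$ *touches* these basins, and we denote their number by $k(\Lambda)\ge2$.

**Theorem 1.** *Under (H1), the following statements are equivalent.*

*(a) The basins are Wada.*

*(b) Every terminal saddle of $\Gamma$ touches all $N$ basins.*

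*(c) The merged boundaries $\Gamma_1,\dots,\Gamma_N$ have the same terminal saddles.*

*Proof.* Clearly (a) implies (b) and (c). Each $x\in\Gamma$ leads to a terminal saddle of $\Gamma$ and has all its colors by Lemma 1, so (b) implies (a). Likewise, each $x\in\Gamma_i$ leads to a terminal saddle of $\Gamma_i$. Under (c) this saddle lies in every $\Gamma_j$, so $x$ has all colors. ∎

Statement (c) is the correct form of the criterion of Ref. [9]. It allows disconnected basins and any number of saddles, but it asks for *all* the terminal saddles. We now show that dissipation leaves room for very few.

**(H2)** *The regions $T_1,\dots,T_N$ are connected, and $\mathcal A\setminus\bigcup_{j\ge1}T_j$ has topological dimension at most one.*

The dimension condition holds whenever $f$ is $C^1$ and some iterate contracts two-dimensional areas on $\mathcal A$, meaning that the product of the two largest singular values of its derivative is less than one there. In that case $\mathcal A$ has Hausdorff dimension less than two [20], and the topological dimension is an integer not exceeding it [21]. In particular, it holds for surface maps whose Jacobian has modulus less than one.

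Hypothesis (H2) puts no restriction on the dynamics inside the $T_j$. If $f$ is not invertible, the basins may still be disconnected. Periodic attractors are handled by passing to an iterate, with each phase counted as an attractor.

Let $h$ be the first Betti number of $X$, assumed finite. Thus $h=0$ for $\mathbb R^d$ and $h=1$ for the cylinder.

**Theorem 2.** *Under (H1) and (H2), $\Gamma$ has finitely many terminal saddles, and*

$$\sum_\Lambda\big(k(\Lambda)-1\big)\le N-1+h. \tag{1}$$

*Proof.* Each term is at least one, so it suffices to prove (1) for any finite family $\Lambda_1,\dots,\Lambda_m$.

Choose $x_l\in\Lambda_l$ and put $U_l=U(x_l,\eta)$. Since $\mathcal R(x_l)\cap\Gamma=\Lambda_l$, the compact sets $W_l=\overline{U_l}\cap\Gamma$ are pairwise disjoint for small $\eta$. They satisfy $f(W_l)\subset W_l$. The set

$$Q=\bigcup_{l}\overline{U_l}\ \cup\ \bigcup_{j\ge1}\overline{T_j}$$

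is compact, with $f(Q)\subset Q$ and $Q\cap\Gamma=\bigcup_lW_l$.

*A graph.* Fix $t_j\in T_j$. For each $j\in C(x_l)$, join $x_l$ to a point of $B_j$ by a short path in $U_l$. For a large $n$, the same for all these paths, the image under $f^n$ joins $f^n(x_l)$ to $T_j$ inside $U_l$. Since $T_j$ is connected, we obtain a path $e_{lj}$ in $T_j\cup U_l$ from $t_j$ to $f^n(x_l)$.

These paths are the edges of a graph with $N+m$ vertices and $\sum_lk(\Lambda_l)$ edges. Its group of cycles has rank at least $\sum_l(k(\Lambda_l)-1)-N+1$. If (1) fails, this rank exceeds $h$. Then there are integers $c_{lj}$, not all zero, such that $\xi=\sum c_{lj}e_{lj}$ is the boundary of a singular 2-chain $\Sigma$ in $X$. We show that every $c_{lj}$ must vanish.

*A winding number.* Fix an edge $(l,j)$. Let $\chi:Q\to[0,1]$ be continuous, equal to $1$ on $W_l$, and equal to $0$ on the other sets $W_{l'}$ and at $t_1,\dots,t_N$. Define $\varphi:Q\to\mathbb R/\mathbb Z$ by

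$$\varphi=\mathbf 1_{D_j}\,\chi \pmod 1 .$$

This map is continuous, because $\chi$ takes integer values on $Q\cap\Gamma$.

The path $e_{l'j'}$ meets $\Gamma$ only in $W_{l'}$. Along it, $\mathbf 1_{D_j}(\chi-\delta_{ll'})$ is therefore a continuous real lift of $\varphi$, which goes from $-\delta_{ll'}\delta_{jj'}$ to $0$. Hence $\varphi$ winds $c_{lj}$ times along $\xi$.

By Lemma 1, $x\in D_j$ if and only if $f(x)\in D_j$. The function $\chi\circ f-\chi$ vanishes on $Q\cap\Gamma$. Hence $\mathbf 1_{D_j}(\chi\circ f-\chi)$ is a continuous real lift of $\varphi\circ f-\varphi$ on all of $Q$. It follows that $\varphi$ winds $c_{lj}$ times along every iterate of $\xi$.

*Extension.* A map to the circle, defined on a closed subset of a compact metric space, extends to the whole space if the complement of that subset has dimension at most one (Ref. [21], Theorem VI.4 and its corollary). By (H2), $\varphi$ extends to $Q\cup\mathcal A$. By Tietze's theorem and radial projection, it then extends to a neighborhood of that set.

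High iterates of $\Sigma$ lie in this neighborhood, because $\mathcal A$ attracts compact sets. The winding number along their boundaries is zero. Thus $c_{lj}=0$. ∎

**Corollary.** *Assume (H1) and (H2).*

*(a) If $h=0$ and one terminal saddle of $\Gamma$ touches all the basins, then it is the only one and the basins are Wada. This happens, in particular, if $\Gamma_1,\dots,\Gamma_N$ have a terminal saddle in common.*

*(b) If the basins are Wada and $h<N-1$, then there is exactly one terminal saddle.*

*Proof.* A saddle touching all basins contributes $N-1$ to (1). In (a) this exhausts the bound, and Theorem 1 applies. A set that is terminal for every $\Gamma_i$ touches all basins and is terminal for their union $\Gamma$. In (b), two saddles would contribute $2(N-1)>N-1+h$. ∎

When $h=0$ there are thus only two possibilities. Either the basins are Wada, or *every* terminal saddle misses some basin. It does not matter which saddle an algorithm happens to find.

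## III. Description of the noisy saddle-straddle method

The *label* of a point of $B_j$ is $j$. We assume that labels can be evaluated exactly, by iterating $f$. A *random point* of an open set is uniformly distributed on its labelled part. This is the usual uniform distribution when the unlabelled points have zero volume.

To *refine* a pair $(a,b)$ with different labels and length $\ell=d(a,b)$, we draw a random point within $\ell/8$ of its midpoint. It replaces $a$ if it has the label of $a$, and replaces $b$ otherwise. The labels remain different, and the new length is at most $5\ell/8$. Over any number of refinements, $a$ moves by at most $5\ell/3$.

Fix $\varepsilon<\rho/6$. Choose $0<\delta<\varepsilon$ such that $d(f(x),f(y))<\varepsilon/4$ whenever $x\in K$ and $d(x,y)\le\delta$. The steps of the method are as follows.

1. Take points $a_0,b_0\in T_0$ with different labels, at distance at most $\delta$.
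2. Given $(a_n,b_n)$, draw pairs of random points in the ball $O_n$ of radius $\varepsilon$ around $f(a_n)$, until a pair has two different labels. Record all the labels drawn.
3. Refine this pair until its length is at most $\delta$. Call it $(a_{n+1},b_{n+1})$ and return to step 2.
4. The verdict at time $n$ is positive if all $N$ labels were recorded in $O_{n+1},\dots,O_{2n}$, and negative otherwise.

Step 2 ends almost surely, because $O_n$ contains $f(a_n)$ and $f(b_n)$. No basins are merged, and no point sets are compared. A *random start* is a pair drawn in $T_0$ as in step 2 and refined as in step 3, with a new draw if it leaves $T_0$.

**Theorem 3.** *Assume (H1). For every sufficiently small $\varepsilon$, and $\delta$ as above, there are constants $M,\nu>0$ for which the following hold.*

*(a) If the basins are Wada, then from any start the verdict at time $n$ is wrong with probability at most $Me^{-\nu n}$.*

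*(b) The same is true if the basins are not Wada, provided that (H2) holds and $h=0$.*

*(c) If the basins are not Wada, then without further hypotheses a run from a random start gives only negative verdicts with probability at least $p>0$, where $p$ is independent of $\varepsilon$ and $\delta$.*

*(d) If $\Gamma$ has finitely many terminal saddles, then almost surely the set of limit points of $(a_n)$ contains one of them, and lies within a distance of it that tends to zero with $\varepsilon$.*

*Proof.* We have

$$d(a_{n+1},f(a_n))<\varepsilon+10\varepsilon/3<5\varepsilon. \tag{2}$$

So the orbit stays in $T_0$. For $n\ge1$, the shortest path from $a_n$ to $b_n$ provides a point of $\Gamma\cap K$ within $\delta$ of $a_n$.

For $r>0$, let $v(r)$ be the least volume of $B_j\cap B(z,r)$, over all $j$ and all $z\in\overline{B_j}\cap K$. It is positive by compactness. Let $V$ bound the volumes of the balls $O_n$.

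Suppose that $z\in\Gamma$ satisfies $d(z,f(a_n))\le\varepsilon/2$, and let $r\le\varepsilon/2$. With conditional probability at least $(v(r)/V)^2$, the first pair drawn lies in $B(z,r)$ and has different labels. Therefore

$$\Pr\big(d(a_{n+1},z)<5r\mid\text{past}\big)\ge(v(r)/V)^2. \tag{3}$$

(a) Some point of $\Gamma$ lies within $\varepsilon/4$ of $f(a_n)$, and it has all colors. At every step, each label thus has conditional probability at least $v(\varepsilon/2)/V$ of being drawn. The error probability is at most $N(1-v(\varepsilon/2)/V)^n$.

(c) By Theorem 1, some terminal saddle $\Lambda$ misses a basin $B_j$. Take $x\in\Lambda$. By Lemma 1, $\mathcal R(x)$ is disjoint from $\overline{B_j}$, and so is $U=U(x,\eta)$ for small $\eta$. Let $5\varepsilon<\eta$. Once $a_n\in U$, Eq. (2) keeps all later points and balls in $U$, and the label $j$ is never recorded again.

A random start lies in $U$ if its first pair has different labels and falls in a fixed small ball around $x$. This event has positive probability, independent of $\varepsilon$ and $\delta$.

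(b) Let $\Lambda_1,\dots,\Lambda_m$ be all the terminal saddles, and choose $x_l\in\Lambda_l$. Take $\eta$ so small that $\overline{U(x_l,2\eta)}$ meets neither the other terminal saddles nor the basins missed by $\Lambda_l$. Let $5\varepsilon<\eta$.

By Lemma 1(ii), each $y_0\in\Gamma\cap K$ is joined to some $x_l$ by an $\varepsilon/4$-chain $(y_k)$ in $\Gamma$. The same chain works for nearby starting points, so by compactness its length can be bounded by a constant $L$.

If $d(a_n,y_k)\le\delta$, then $d(f(a_n),y_{k+1})<\varepsilon/2$. By (3), $d(a_{n+1},y_{k+1})<\delta$ with probability at least $q=(v(\delta/5)/V)^2$. From any state, the orbit therefore enters some $U(x_l,\eta)$ within $L$ steps with probability at least $q^L$, and it never leaves. The entrance time has an exponential tail.

By the Corollary, every $\Lambda_l$ misses a basin. All verdicts after the entrance time are therefore negative.

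(d) The entrance argument used only that the terminal saddles are finite in number. After entering $U(x_l,\eta)$, the orbit stays within $\delta$ of $\overline{U(x_l,2\eta)}\cap\Gamma$. This set shrinks to $\Lambda_l$ as $\eta\to0$, and its points can lead to no terminal saddle but $\Lambda_l$.

These points are therefore joined to any given $z\in\Lambda_l$ by $\varepsilon/4$-chains in $\Gamma$ of bounded length. By (3), the orbit almost surely visits any given neighborhood of $z$ infinitely often. Apply this to a countable dense subset of $\Lambda_l$. ∎

Under (H2) with $h=0$, the verdict of a single run is thus almost surely correct from some time on. Under (H1) alone, $m$ independent runs all miss a failure of the Wada property with probability at most $(1-p)^m$.

## IV. Application to a twist map with a hidden smooth boundary

Both of our applications are perturbations of circle maps. Passing from one dimension to two is a familiar strategy. Levi used it for forced oscillators [22], and Hubbard and Oberste-Vorth used it to find lakes of Wada in Hénon maps [23]. We need the following version.

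**Lemma 2.** *Let $G$ be a $C^1$ circle map with attracting fixed points $p_1,\dots,p_N$. Let $J$ be the complement of their basins, and suppose that $|(G^m)'|>4$ on $J$ for some $m$. Fix $w_0>0$, and disjoint open arcs $I_j$ centered at $p_j$ on whose closures $|G'|<1$.*

*There is $r>0$ such that every map $F$ of the annulus $|w|\le w_0$ that is sufficiently $C^1$-close to $(z,w)\mapsto(G(z),0)$ has the following properties.*

*(i) Each $T_j=I_j\times(-w_0,w_0)$ is a trapping region on which $F$ is a contraction.*

*(ii) If an interior point $x$ lies in none of their basins, the $z$-coordinates of its orbit stay within $r/2$ of $J$. Every neighborhood of $x$ has an iterate that contains a graph over an arc of radius $r$, centered at one of these $z$-coordinates.*

*Proof.* Part (i) follows from $C^1$-closeness. Choose $r$ so that $|(G^m)'|>4$ within $2r$ of $J$. Points at distance at least $r/2$ from $J$ enter $\bigcup I_j$ within a bounded number of steps of $G$. The same holds for $F$, which proves the first claim of (ii).

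Over the $2r$-neighborhood of $J$, the upper left entry of $DF^m$ has modulus at least $7/2$, and the other entries have modulus at most $1/2$. So $F^m$ maps graphs of slope at most one to graphs of slope at most one, and it stretches their bases by a factor of at least three. Start with a short horizontal segment through $x$. Iterate it, trimming it to radius $r$ around the orbit of $x$ when necessary. ∎

We now define a circle map $g$ on $\mathbb R/5\mathbb Z$. Its lift satisfies $g(z+5)=g(z)+5$ and

$$g(0)=0,\quad g(1)=4,\quad g(2)=2,\quad g(3)=0,\quad g(4)=4 .$$

It is constant within $1/4$ of each integer and affine on the five gaps between these plateaus. We round the corners monotonically, in intervals so small that they are mapped into the plateaus.

The attracting fixed points are $0$, $2$ and $4$. The complement of their basins consists of the repelling fixed point $9/2$ and a Cantor set $J_1\subset(0,4)$. All slopes on these sets have modulus at least two.

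The first four gaps are mapped onto $[0,4]$, $[2,4]$, $[0,2]$ and $[0,4]$. The dynamics on $J_1$ is therefore a transitive subshift of finite type, and every open arc meeting $J_1$ eventually covers $[0,4]$. Every open arc containing $9/2$ eventually covers $[4,5]$. By compactness, for arcs of radius $r/2$ centered on these sets the number of steps is bounded.

Consider the twist map of the cylinder

$$z'=g(z)+\beta w,\qquad w'=\beta\,(z'-z). \tag{4}$$

It is a diffeomorphism with Jacobian $\beta^2$. For small $\beta>0$ every orbit enters $|w|<1$, and Lemma 2 applies. There are three attracting fixed points. Their basins are connected, being increasing unions of preimages of the $T_j$.

The two strips over $(-\frac18,4+\frac18)$ and $(4-\frac18,5+\frac18)$ are trapping regions that cover the annulus. By Lemma 2(ii) and the covering properties of $g$, a point outside the basins has all three colors if it lies in the first strip. If it lies in the second, it has exactly the colors of the attractors near $0$ and $4$, which are the only ones that fine chains can reach from there. So the basins are dense, and (H1) and (H2) hold.

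The cone estimate in Lemma 2 and the standard horseshoe construction [24] identify the complete orbits in the annulus that avoid the basins. In the first strip they form a transitive horseshoe $\Lambda$, which continues $J_1$. In the second they reduce to a fixed saddle $q$. Points reached by arbitrarily fine chains from either set have complete orbits in its strip, so both sets are terminal.

Thus $\Lambda$ is the only chaotic saddle in $\Gamma$, and it is a terminal saddle of all three merged boundaries. Straddle segments started in the first strip never leave it. Nevertheless, *the basins are not Wada*, because $q$ touches only two of them.

The example also gives equality in (1), since $2+1=N-1+h$. The criterion of Ref. [9], which the Corollary justifies in the plane, fails here because the second saddle uses the way around the cylinder.

## V. Application to the forced damped pendulum

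Let $P$ be the map that advances the solutions of

$$\ddot x+\gamma\dot x+\sin x=A\cos\omega t \tag{5}$$

by one forcing period. It is a diffeomorphism of the cylinder with Jacobian $e^{-2\pi\gamma/\omega}<1$.

**Theorem 4.** *Let $N=3$ or $N=4$. For every sufficiently small $\gamma>0$ there is a nonempty open set of pairs $(A,\omega)$ for which the following hold.*

*(a) $P$ has $N$ attracting fixed points. Their basins are open topological discs with dense union, and the boundary of each one is the complement of that union.*

*(b) This Wada boundary contains exactly one terminal saddle.*

*(c) If $x$ is not reduced modulo $2\pi$, each basin splits into infinitely many basins in the plane, and all of these have the same boundary.*

We first reduce $P$ to a circle map, then study that map, and finally return to the pendulum.

### A. Reduction to a circle map

Without the term $\sin x$, Eq. (5) has the solution $\lambda\cos s$. Here $s$ is $\omega t$ minus a constant phase, and $\lambda=A/(\omega\sqrt{\omega^2+\gamma^2})$. Put

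$$x=y+\lambda\cos s,\qquad \mu=\frac{\gamma}{\omega},\qquad \kappa=\frac{\sqrt{2\pi/\lambda}}{\gamma\omega}.$$

The triple $(\kappa,\mu,\lambda)$ is a new set of parameters, with

$$\gamma=(\mu/\kappa)^{1/2}(2\pi/\lambda)^{1/4}. \tag{6}$$

With primes denoting $d/ds$, the equation becomes

$$y'=\mu w,\qquad w'=-\mu w-\kappa\sqrt{\lambda/2\pi}\,\sin(y+\lambda\cos s). \tag{7}$$

We take $P$ from $s=-\pi/2$ to $s=3\pi/2$. For large $\lambda$, the last term acts as two kicks per period. This is a classical picture of fast passage through resonance [25], and we need it in the $C^1$ topology.

**Lemma 3.** *Fix $\kappa>0$ and $c\in\mathbb R$. Put $\theta=c/2$, $z=y+w+\theta$ and*

$$g(z)=c-z+\kappa\sin z. \tag{8}$$

*There is $w_0>0$ with the following property. Given a $C^1$ neighborhood of $(z,w)\mapsto(g(g(z)),0)$ on the annulus $|w|\le w_0$, there are $\mu_0$ and $n_0$ such that $P$ lies in this neighborhood whenever*

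$$\mu\in[\mu_0,2\mu_0],\qquad \lambda=\theta+\pi/4+2\pi n,\qquad n\ge n_0 .$$

*For these parameters and all nearby ones, every orbit enters $|w|<w_0$.*

*Proof.* *Absorption.* Let $\mu\ge1$ and $\kappa$ range over compact sets. By (7), every solution eventually satisfies $|y'|+|y''|=O(\sqrt\lambda)$. For large $\lambda$, the phase $\psi=y+\lambda\cos s$ then has $|\psi''|\ge\lambda/4$ where $|\cos s|\ge1/2$. Elsewhere, $|\psi'|\ge\lambda/4$ and $|\psi''|\le2\lambda$.

On intervals of the first kind we use van der Corput's estimate, which bounds $|\int e^{i\psi}ds|$ by $8(\min|\psi''|)^{-1/2}$ [26]. On the others we integrate by parts once. This gives $|\int e^{i\psi}ds|\le C_0\lambda^{-1/2}$ on every interval of length at most $2\pi$, with an absolute constant $C_0$.

Variation of constants in (7) introduces the monotone weight $e^{-\mu(3\pi/2-s)}\le1$. The second mean value theorem yields

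$$|w(3\pi/2)|\le e^{-2\pi\mu}|w(-\pi/2)|+C_0\kappa .$$

We may take $w_0=2C_0\kappa$, independently of $\mu$ and $\lambda$.

*The limit $n\to\infty$.* Define

$$E_\lambda(s)=\sqrt{\lambda/2\pi}\int_{-\pi/2}^{s}e^{i\lambda\cos\tau}\,d\tau,\qquad -\pi/2\le s\le3\pi/2.$$

These functions are uniformly bounded, by the estimate just used. By stationary phase at $\tau=0$ and $\tau=\pi$ [26], they converge along the chosen values of $\lambda$ to

$$E(s)=\begin{cases}0,&s<0,\\ e^{i\theta},&0<s<\pi,\\ e^{i\theta}+e^{-i\theta},&s>\pi.\end{cases}$$

The convergence therefore holds in $L^1$, and also at both ends of the interval.

In the variable $p=w+\kappa\,\mathrm{Im}(e^{iy}E_\lambda)$, system (7) reads

$$y'=\mu w,\qquad p'=\mu w\,\big[\kappa\,\mathrm{Re}(e^{iy}E_\lambda)-1\big],\qquad w=p-\kappa\,\mathrm{Im}(e^{iy}E_\lambda).$$

The right-hand sides are smooth in $(y,p,E_\lambda)$ and grow at most linearly in $p$. Apply Gronwall's inequality to this system and to its variational equation. The period map converges in $C^1$ on compact sets to the period map with $E$ in place of $E_\lambda$, uniformly for $\mu$ in compact sets.

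In the limit system $y$ and $p$ are continuous. So $w$ jumps by $-\kappa\sin(y+\theta)$ at $s=0$ and by $-\kappa\sin(y-\theta)$ at $s=\pi$. Between the jumps, $w'=-\mu w$ and $u=y+w$ is constant. With $\beta=e^{-\mu\pi/2}$, the limit map is $\Psi_-\circ\Psi_+$, where

$$\Psi_\pm(u,w)=\big(u-\kappa\sin(u-\beta w\pm\theta),\ \beta^2w-\beta\kappa\sin(u-\beta w\pm\theta)\big).$$

*The limit $\mu\to\infty$.* Now $\beta\to0$, and $\Psi_\pm$ converges in $C^1$ on compact sets to $(u-\kappa\sin(u\pm\theta),0)$. In the coordinate $z=u+\theta$, the composition of these two limits is $(g(g(z)),0)$. We choose $\mu_0$ first and $n_0$ second. ∎

### B. The circle map

**Lemma 4.** *For $N=3$ and for $N=4$, there are arbitrarily large $\kappa$, and values of $c$, such that $G=g\circ g$ has the following properties.*

*(i) It has $N$ attracting fixed points on $\mathbb R/2\pi\mathbb Z$. Its lift moves each of them by less than $1.9\kappa$.*

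*(ii) Some iterate of $G$ has derivative of modulus greater than $4$ on the complement $J$ of their basins.*

*(iii) Every open arc meeting $J$ has lifted iterates of length greater than $4\pi$ from some time on.*

*Proof.* *Choice of parameters.* The critical points of $g$ are $\pm\zeta$, where $\zeta=\arccos(1/\kappa)\to\pi/2$. The critical values are $c\pm V$, where $V=\kappa\sin\zeta-\zeta$ and $dV/d\kappa=\sin\zeta\to1$.

- For $N=3$, set $c=\zeta-V$, so that $\zeta$ is fixed. Put $z_1=g(-\zeta)=\zeta-2V$. We require $g(z_1)\equiv-\zeta$.
- For $N=4$, set $c=0$, so that $g$ is odd. Put $z_1=g(\zeta)=V$. We require $g(z_1)\equiv\zeta$.

In either case there are $\kappa$-intervals of bounded length, arbitrarily far out, on which $z_1$ runs through $[\pi/6,\pi/3]$ modulo $2\pi$. On such an interval $\kappa\sin z_1$ varies by more than $\kappa/3$, while the other terms in the required congruence vary by $O(1)$. The intermediate value theorem gives a solution.

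Both critical points are now periodic, with periods $1$ and $2$ for $N=3$, and in two distinct 2-cycles for $N=4$. The $N$ points of these cycles are fixed points of $G$ with derivative zero. Since $G(z)-z=\kappa(\sin g(z)-\sin z)$, their displacements are at most $(1+\sqrt3/2)\kappa<1.9\kappa$. This proves (i).

*Expansion.* Let $\sigma$ be a critical point and $k\in\{1,2\}$ its period. On the window $|t|\le\kappa^{-2/3}$ we have, uniformly as $\kappa\to\infty$,

$$g'(\sigma+t)=-\kappa t\sin\sigma\,(1+o(1)),\qquad g(\sigma+t)-g(\sigma)=O(\kappa^{-1/3}). \tag{9}$$

Recall that $\cos z_1\ge1/2$. The return map $\Phi(t)=g^k(\sigma+t)-\sigma$, normalized by $\Phi(0)=0$, therefore satisfies

$$\Phi'(t)=2\alpha t\,(1+o(1)),\qquad\Phi(t)=\alpha t^2(1+o(1)),$$

for a constant $\alpha$ with $|\alpha|\ge\kappa/3$.

Points with $|\alpha t|\le0.9$ converge to $0$ under $\Phi$. On the rest of the window, $|\Phi'|\ge1.7$. Outside the two windows, $|g'|\ge\kappa^{1/3}(1+o(1))>2$. So at every point of $J$, either $g$ or $g^2$ expands by at least $1.7$. As $J$ is compact, invariant and free of critical points, (ii) follows. It also follows that $J$ contains no arc, since the iterates of such an arc would cover the circle.

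*Covering.* The estimates show that $\Phi$ has exactly one nonzero fixed point $t_*$ in the window, and that $\alpha t_*=1+o(1)$. The component $\Delta$ of the basin that contains $\sigma$ is bounded by $\sigma+t_*$ and by its other preimage under the return map.

Let $I$ be an open arc containing a point $x\in J$. It also contains points of the basins, so some $g^n(I)$ meets one of the two arcs $\Delta$. It contains a neighborhood of $g^n(x)\notin\Delta$ as well, because the orbit of $x$ avoids the critical points. Hence it contains a neighborhood of an endpoint of $\Delta$, and a further iterate contains a neighborhood of $\sigma+t_*$.

Beyond $t_*$ we have $\Phi'\ge1.7$. A later iterate therefore contains the whole arc from $\sigma+t_*$ to the nearer edge of the window. By (9), the image of that arc under $g$ has length $\frac12\kappa^{-1/3}(1+o(1))$.

On any interval of length $\ell\le1$, the sine oscillates by at least $1-\cos(\ell/2)\ge\ell^2/9$. The image of such an interval under $g$ has length at least $\kappa\ell^2/9-\ell$. For $\ell=\kappa^{-1/3}/3$ this tends to infinity, so the next iterate is longer than $4\pi$.

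Finally, an interval $[z_-,z_+]$ of length at least $2\pi$ contains points with $\sin z=1$ and $\sin z=-1$ within $2\pi$ of each end. Applying this twice gives

$$G([z_-,z_+])\supset[z_--2\kappa+4\pi,\ z_++2\kappa-4\pi]. \tag{10}$$

So long intervals stay long, which proves (iii). ∎

### C. Proof of Theorem 4

Fix $\kappa$ and $c$ from Lemma 4, with $2\kappa-4\pi-1>1.9\kappa$. Take $w_0$ from Lemma 3 and $r$ from Lemma 2. By Lemma 4(iii) and compactness, there is $L$ such that $G^L$ stretches every arc of radius $r/2$ centered on $J$ to a length greater than $4\pi$.

Choose a $C^1$ neighborhood of $(G,0)$ in which Lemma 2 holds, and in which the lifted maps and their $L$-th iterates are within distance one of those of $(G,0)$. By Lemma 3, $P$ lies in this neighborhood for $\mu\in[\mu_0,2\mu_0]$ and $n\ge n_0$, and for all nearby parameters.

By (6), for each $n$ the damping covers an interval $[\gamma_n,\sqrt2\gamma_n]$, where $\gamma_n\to0$ and $\gamma_{n+1}/\gamma_n\to1$. These intervals contain every sufficiently small $\gamma$. This gives the parameter sets in the statement.

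(a) Lemma 2 provides $N$ attracting fixed points. Their basins are increasing unions of the discs $P^{-n}(T_j)$, so they are open discs.

Let $x$ lie in none of the basins. Its orbit enters the annulus, and $P$ is a diffeomorphism. By Lemma 2(ii), every neighborhood of $x$ has an iterate containing a graph over an arc of radius $r/2$ centered on $J$. After $L$ more steps, this graph becomes a curve in the annulus whose lifted $z$-range is longer than $2\pi$. Such a curve meets every $T_j$. Thus $x$ lies on the boundary of every basin, which proves (a).

(b) Points outside the basins have all colors, and fine chains from a point of $B_j$ reach no trapping region $T_i$ with $i\ne j$. So (H1) holds. Area contraction gives (H2). Since $h=1<N-1$, part (b) of the Corollary applies.

(c) In the plane, each lift of a fixed point has its own basin, made of the solutions asymptotic to it. Consider the lifted curve found in (a). By (10), each further iterate extends its $z$-range by at least $2\kappa-4\pi-1>1.9\kappa$ at both ends. The orbit of any given lift of a fixed point moves by less than $1.9\kappa$ per step.

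The curve therefore eventually meets the lifted region $T_j$ that contains this orbit at the same time. Every point outside the lifted basins thus lies on the boundary of each of them. ∎

## VI. Comparison with other tests for the Wada property

Table I compares the procedures by what they need and what they guarantee.

| Method | Dimension | What it needs | Guarantee |
|---|---|---|---|
| Nusse–Yorke [3] | 2 | Accessible periodic orbits or a basin cell | Sufficient condition |
| Grid [7] | Any | Basins on refined grids | Numerical indicator |
| Merging [8] | Any | Basins on one grid | Numerical indicator |
| Saddle-straddle [9] | 2 | $N$ orbits and their Hausdorff distances | Not sufficient on the cylinder (Sec. IV) |
| Present method, under (H1) | Any | Independent runs | Necessary and sufficient, as the runs grow in number and length |
| Present method, under (H1), (H2) and $h=0$ | Any | One run from any start | Necessary and sufficient, with error at most $Me^{-\nu n}$ |

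*Table I. Tests for the Wada property.*

The Nusse–Yorke conditions also start from a saddle whose unstable manifold meets every basin. They then need global information to exclude other parts of the boundary. When $h=0$, Theorem 2 supplies that information from dissipation and topology, provided that the saddle is terminal. The noise in the algorithm is what makes the orbit find a terminal saddle.

The results have limits. The admissible size of $\varepsilon$ and the constants $M$, $\nu$ and $p$ depend on the system, and we give no numerical values for them. A finite run is therefore a statistical test and not a certificate. The genericity of (H1) is asserted only in the $C^1$ topology. Hamiltonian systems with stability islands fall outside our setting, because their escape basins are not dense. Theorem 4 concerns small damping, slow forcing and large amplitude, and it does not cover the particular parameter values studied numerically in Refs. [2, 4, 9].

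## VII. Conclusions

Under (H1), the Wada property is decided in any dimension by the terminal saddles of the basin boundary. For area-contracting maps these saddles obey the sharp bound (1). When the first Betti number of the phase space vanishes, any one of them settles the question, and a single noisy straddle orbit gives the answer with exponentially small error. On the cylinder, a common chaotic saddle can coexist with a smooth boundary that the original method overlooks. For the forced damped pendulum, in which Wada basins were first observed, the property holds rigorously on an open set of parameters.
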